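\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proofof}[1]{\par\medskip\noindent{\sc Proof of #1.}\ }
{\hfill$\Box$\par\medskip}
\newcommand{\E}{{\rm E}}
\newcommand{\PP}{{\rm P}}
\newcommand{\Var}{{\rm Var}}

\begin{document}
\title{A short proof of limit theorems for continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szewczak's criteria for the weak law of large numbers and for attraction to
the normal law, for functions of continued fraction digits, are derived from
one elementary inequality. It compares the characteristic functions of
dependent and independent sums uniformly in the number of summands.
\end{abstract}

\section{Introduction and result}

Write $a_1(x),a_2(x),\ldots$ for the continued fraction digits of an irrational
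$x\in(0,1]$. Under the Gauss measure
\[ \PP(A)=\frac1{\ln 2}\int_A\frac{dx}{1+x} \]
they form a strictly stationary sequence, and $a_1$ takes every value in
$\mathbb N$ with positive probability. Fix a non-constant
$f:\mathbb N\to\mathbb R$ and put
\[ X_k=f(a_k),\quad X=X_1,\quad S_n=\sum_{k=1}^nX_k,\quad
   L(x)=\E[X^2I_{[|X|\le x]}]. \]

Szewczak \cite{Sz09} showed that two classical criteria for i.i.d.\ sums hold
for $S_n$ without change. This note gives a short proof of his three theorems,
which keep their original numbers. The first is the Kolmogorov--Feller
criterion.

\begin{theorem}\label{t1}
Let $0<c_n\to\infty$. There are constants $b_n$ with
\begin{equation}\label{wlln}
c_n^{-1}(S_n-b_n)\to_{\PP}0
\end{equation}
if and only if
\begin{equation}\label{kf}
n\PP[|X|>c_n]\to0\quad\mbox{and}\quad nc_n^{-2}L(c_n)\to0 .
\end{equation}
In that case $b_n=n\E[XI_{[|X|\le c_n]}]$ is admissible.
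\end{theorem}

A growth condition on $c_n$ makes the second half of (\ref{kf}) redundant.

\begin{theorem}\label{t2}
Let $c_n>0$ and $\liminf_n nc_n^{-2}(c_{n+1}^2-c_n^2)>1$. Then (\ref{wlln})
holds with $b_n=n\E[XI_{[|X|\le c_n]}]$ if and only if $n\PP[|X|>c_n]\to0$.
\end{theorem}

The other criterion is that of Khinchine, L\'evy and Feller. Samur \cite{Sa89}
had obtained it under additional assumptions.

\begin{theorem}\label{t3}
There are constants $c_n\ne0$ and $d_n$ with
\begin{equation}\label{clt}
{\cal L}(c_n^{-1}(S_n-d_n))\to{\cal N}(0,1)
\end{equation}
if and only if $L$ varies slowly at infinity. In that case $d_n=n\E[X]$ is
admissible.
\end{theorem}

The exclusion of constant $f$ is tacit in \cite{Sz09}. Constants are trivial,
and for $f\equiv1$ both Theorem \ref{t1} (take $c_n=\sqrt n$) and Theorem
\ref{t3} fail.

The main difficulty is necessity when $\E[X^2]=\infty$. For Theorem \ref{t3}
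it is overcome in \cite{Sz09} by dependent versions of several maximal and
moment inequalities, regular variation of $c_n$, and a factorization estimate
of Heinrich (Lemma 1 in \cite{He87}). Sufficiency there rests on central limit
theorems for mixing sequences and arrays; see also Bradley \cite{Br88}. Later
Gou\"ezel (Theorem 1.5 in \cite{Go10}) proved that Birkhoff sums of
Gibbs--Markov maps with infinite variance have the same non-degenerate limits
as i.i.d.\ sums. This covers Theorem \ref{t3} for $\E[X^2]=\infty$, and many
observables not considered here. His proof uses spectral perturbation of
transfer operators and, again, regular variation of $c_n$.

We follow Heinrich and Gou\"ezel in comparing $S_n$ with an independent sum.
What we add is the inequality of Lemma \ref{key}, obtained by using one
telescoping identity twice. When $\E[X^2]=\infty$ it yields
\begin{equation}\label{unif}
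\lim_{t\to0}\ \sup_{n\ge1}\ \bigl|\E[e^{itS_n}]-(\E[e^{itX}])^n\bigr|=0 .
\end{equation}
Since this is uniform in $n$, nothing need be known about how fast $c_n$ tends
to infinity, and degenerate limits are allowed. The same inequality settles the
case of finite variance. Beyond basic facts on characteristic functions, we
quote only the i.i.d.\ case of Theorem \ref{t3} and the mixing rate of the
digits. No limit theorem for dependent variables is assumed.

\section{Preliminaries}

In this section $\{X_k\}$ is any strictly stationary real sequence, with $X$,
$S_n$ and $L$ as above and $S_0=0$. Let $\tilde X$ be an independent copy of
$X$, let $\widehat X=X-\tilde X$, and let $S_n^*$ be a sum of $n$ independent
copies of $X$. With ${\cal F}_k^m=\sigma(X_j;\,k\le j\le m)$, let $\psi_n$ be
the least constant such that
\[ |\PP(A\cap B)-\PP(A)\PP(B)|\le\psi_n\PP(A)\PP(B),\qquad
   A\in{\cal F}_1^k,\ B\in{\cal F}_{k+n}^\infty,\ k\ge1 . \]
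We assume throughout that $\Psi=\sum_{n\ge1}\psi_n<\infty$.

If $U$ and $V$ are complex, square integrable, and measurable with respect to
${\cal F}_1^k$ and ${\cal F}_{k+n}^\infty$ respectively, then
\begin{equation}\label{cov}
|\E[UV]-\E[U]\E[V]|\le\psi_n\E|U|\,\E|V| .
\end{equation}
For simple functions this is the definition of $\psi_n$ and the triangle
inequality, and the general case follows by approximation in $L^2$. Summing
covariances we get, for finite $J\subset\mathbb N$ and $g(X)\in L^2$,
\begin{equation}\label{var}
\Var\Bigl[\sum_{k\in J}g(X_k)\Bigr]\le(1+2\Psi)\,|J|\,\E[g^2(X)] .
\end{equation}

For real $t$ set
\[ \phi=\phi(t)=\E[e^{itX}],\qquad h_k=e^{itX_k}-\phi,\qquad
   \delta(t)=\frac{(\E|h_1|)^2}{\E|h_1|^2}, \]
where $0/0=0$. Thus $\E[h_k]=0$, $\E|h_k|^2=1-|\phi|^2$ and $0\le\delta(t)\le1$.
Here is the comparison inequality.

\begin{lemma}\label{key}
For all $n\ge1$ and all real $t$,
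\[ |\E[e^{itS_n}]-\phi(t)^n|\le2\Psi\delta(t). \]
\end{lemma}

\begin{proofof}{Lemma \ref{key}}
Let $W_k=e^{itS_k}$. Since $W_k-\phi W_{k-1}=W_{k-1}h_k$, we have
\begin{equation}\label{tel}
W_n-\phi^n=\sum_{k=1}^n\phi^{n-k}W_{k-1}h_k .
\end{equation}
If $|\phi|=1$, then every $h_k$ vanishes a.s.\ and we are done. Let $|\phi|<1$.
Write (\ref{tel}) for $k-1$ in place of $n$, multiply by $h_k$ and take
expectations. The variable $W_{j-1}h_j$ is ${\cal F}_1^j$ measurable and has
modulus $|h_j|$, while $\E[h_k]=0$. So (\ref{cov}) gives
\[ |\E[W_{k-1}h_k]|\le\sum_{j=1}^{k-1}|\E[W_{j-1}h_jh_k]|
   \le\sum_{j=1}^{k-1}\psi_{k-j}(\E|h_1|)^2\le\Psi(\E|h_1|)^2 . \]
Now take expectations in (\ref{tel}) itself:
\[ |\E[W_n]-\phi^n|\le\frac{\Psi(\E|h_1|)^2}{1-|\phi|}
   \le\frac{2\Psi(\E|h_1|)^2}{1-|\phi|^2}=2\Psi\delta(t). \]
\end{proofof}

Infinite variance makes the bound small. The next lemma is a centred form of
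Lemma 2.2 in \cite{Go10} and is proved in the same way.

\begin{lemma}\label{small}
If $\E[X^2]=\infty$, then $|\phi(t)|<1$ for all small $t\ne0$, and
$\delta(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proofof}{Lemma \ref{small}}
Let $D=|e^{itX}-e^{it\tilde X}|$. Then $\E|h_1|\le\E[D]$ and
$\E[D^2]=2(1-|\phi|^2)=2\E|h_1|^2$. As $t\to0$ we have
$D^2/t^2\to\widehat X^2$, and $\E[\widehat X^2]=\infty$. By Fatou's lemma
$\E[D^2]/t^2\to\infty$, which gives the first claim. For any $M>0$, the bound
$D\le|t\widehat X|$ and the Cauchy--Schwarz inequality give
\[ \E[D]\le M|t|+\bigl(\PP[|\widehat X|>M]\,\E[D^2]\bigr)^{1/2}. \]
Since $\delta(t)\le2(\E[D])^2/\E[D^2]$, it follows that
$\limsup_{t\to0}\delta(t)\le2\PP[|\widehat X|>M]$. Let $M\to\infty$.
\end{proofof}

The two lemmas prove (\ref{unif}). Evaluating at $t/c_n$ and applying L\'evy's
continuity theorem we obtain

\begin{proposition}\label{transfer}
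Let $\E[X^2]=\infty$, $c_n\to\infty$ and $d_n\in\mathbb R$. If one of the
sequences $c_n^{-1}(S_n-d_n)$ and $c_n^{-1}(S_n^*-d_n)$ converges in law, then
the other has the same limit.
\end{proposition}

For finite variance we need a known statement: Ibragimov's central limit theorem
(cf.\ Theorem 18.5.2 in \cite{IL71}) with a positive limiting variance (cf.\
\cite{Br88}). With Lemma \ref{key} at hand it follows quickly by two standard
devices, doubling and Bernstein's blocks.

\begin{lemma}\label{finite}
Let $0<\Var[X]<\infty$, $\psi_1<1/2$ and $\sum_kk\psi_k<\infty$. Then
${\cal L}(n^{-1/2}(S_n-n\E[X]))\to{\cal N}(0,\sigma^2)$ for some $\sigma>0$.
\end{lemma}

\begin{proofof}{Lemma \ref{finite}}
We may take $\E[X]=0$. Put $v_n=\E[S_n^2]$, $r_k=\E[X_1X_{k+1}]$ and
$\sigma^2=v_1+2\sum_{k\ge1}r_k$. By (\ref{cov}) we have $|r_k|\le\psi_kv_1$ and
$|\E[S_n(S_{2n}-S_n)]|\le\psi_1v_n$. Hence
\[ v_n=n\sigma^2-2\sum_{k\ge1}\min(k,n)\,r_k=n\sigma^2+O(1),\qquad
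   v_{2n}\ge2(1-\psi_1)v_n . \]
The second relation shows that $v_n$ is unbounded, so $\sigma^2>0$ by the first.

Fix $p,q\in\mathbb N$ and let $Y_j=S_{(j-1)(p+q)+p}-S_{(j-1)(p+q)}$, $j\ge1$.
This sequence is strictly stationary, and its $k$-th mixing coefficient is at
most $\psi_{q+k}$. For $m=\lfloor n/(p+q)\rfloor$ and fixed $t$,
\[ (\E[e^{itY_1/\sqrt n}])^m=\Bigl(1-\frac{t^2v_p+o(1)}{2n}\Bigr)^m
   \to\exp\Bigl(-\frac{t^2v_p}{2(p+q)}\Bigr). \]
Apply Lemma \ref{key}, with $\delta\le1$, to $Y_1+\cdots+Y_m$. Apply
(\ref{var}) to the other $n-mp\sim nq/(p+q)$ terms of $S_n$. As
$|e^{ix}-e^{iy}|\le|x-y|$, this gives
\[ \limsup_n\Bigl|\E[e^{itS_n/\sqrt n}]
   -\exp\Bigl(-\frac{t^2v_p}{2(p+q)}\Bigr)\Bigr|
   \le2\sum_{k>q}\psi_k+|t|\sqrt{\frac{(1+2\Psi)v_1q}{p+q}}\,. \]
Let $p\to\infty$, so that $v_p/(p+q)\to\sigma^2$, and then let $q\to\infty$.
\end{proofof}

We quote the classical theorem for independent summands (cf.\ \S5, Ch.\ XVII in
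\cite{Fe71}).

\begin{proposition}\label{iid}
Let $X$ be non-degenerate. There are $c_n>0$ and $d_n$ with
${\cal L}(c_n^{-1}(S_n^*-d_n))\to{\cal N}(0,1)$ if and only if $L$ varies slowly
at infinity. In that case $\E|X|<\infty$, $c_n\to\infty$, and $d_n=n\E[X]$ is
admissible.
\end{proposition}

Finally, the digits $\{a_k\}$, and hence also $\{f(a_k)\}$, satisfy
\[ \psi_1\le2\ln2-1<1/2,\qquad \psi_n=O(\varrho^n)\ \mbox{ for some }\varrho<1 \]
(cf.\ \S2.3.4 in \cite{IK02}, restated as Lemma 2.2 in \cite{KS16}). Thus all
the mixing assumptions of this section hold for $X_k=f(a_k)$.

\section{Proofs}

\begin{proofof}{Theorem \ref{t1}}
Sufficiency is the usual truncation argument, as in \cite{Sz09}. For
$b_n=n\E[XI_{[|X|\le c_n]}]$ and $\epsilon>0$, Chebyshev's inequality and
(\ref{var}) give
\[ \PP[|S_n-b_n|>\epsilon c_n]\le n\PP[|X|>c_n]
   +(1+2\Psi)\epsilon^{-2}nc_n^{-2}L(c_n). \]

For necessity assume (\ref{wlln}). Adding the two terms in (\ref{kf}) we see
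that it is equivalent to
\begin{equation}\label{kf2}
nc_n^{-2}\E[\min(X^2,c_n^2)]\to0 .
\end{equation}

If $\E[X^2]<\infty$, it suffices to show $nc_n^{-2}\to0$. Otherwise
$c_n=O(\sqrt n)$ along a subsequence, and there
$|\E[e^{iS_n/\sqrt n}]|\to1$ by (\ref{wlln}). But by Lemma \ref{finite} the limit
is $e^{-\sigma^2/2}<1$.

Let $\E[X^2]=\infty$. By (\ref{wlln}), $|\E[e^{itS_n/c_n}]|\to1$ uniformly in
$t\in[0,1]$. By (\ref{unif}) the same is true of $|\phi(t/c_n)|^n$, and we can
finish as for independent summands. Uniformly in $t\in[0,1]$,
\[ n\E[1-\cos(t\widehat X/c_n)]=n(1-|\phi(t/c_n)|^2)
   \le-\ln|\phi(t/c_n)|^{2n}\to0 . \]
Integrating over $t$ and using $1-y^{-1}\sin y\ge\frac17\min(y^2,1)$ we get
\[ nc_n^{-2}\E[\min(\widehat X^2,c_n^2)]\to0 . \]
The expectation here tends to infinity, so $nc_n^{-2}\to0$. Restricting it to
the event $[\tilde X=f(1)]$, which has positive probability and is independent
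of $X$, we also get $nc_n^{-2}\E[\min((X-f(1))^2,c_n^2)]\to0$. Now (\ref{kf2})
follows from
\[ \min(X^2,c_n^2)\le2\min((X-f(1))^2,c_n^2)+2f(1)^2 . \]
\end{proofof}

\begin{proofof}{Theorem \ref{t2}}
This deduction involves no dependence, and is a condensed form of the one in
\cite{Sz09}. Put $w_n=c_n^2/n$, $\Delta_n=c_{n+1}^2-c_n^2$ and
$V_n=\E[\min(X^2,c_n^2)]$. For some $c>1$ and all large $n$ we have
$\Delta_n\ge cw_n$, whence
\[ w_{n+1}-w_n=\frac{\Delta_n-w_n}{n+1}\ge\frac{c-1}{c}\,\frac{\Delta_n}{n+1}
   \ge\frac{(c-1)w_n}{n+1}. \]
So $w_n$ eventually increases to infinity, and $c_n\to\infty$. If
$n\PP[|X|>c_n]\to0$, then for large $n$
\[ 0\le V_{n+1}-V_n\le\Delta_n\PP[|X|>c_n]=o(w_{n+1}-w_n). \]
Summation gives $V_n=o(w_n)$, which is (\ref{kf2}). Thus (\ref{kf}) reduces to
its first half, and Theorem \ref{t1} applies.
\end{proofof}

\begin{proofof}{Theorem \ref{t3}}
If $\E[X^2]<\infty$, both sides of the equivalence hold. Indeed, $L$ has a
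finite positive limit, and Lemma \ref{finite} gives (\ref{clt}) with
$c_n=\sigma\sqrt n$ and $d_n=n\E[X]$.

Let $\E[X^2]=\infty$. If $L$ varies slowly, Propositions \ref{iid} and
\ref{transfer} give (\ref{clt}) with $d_n=n\E[X]$.

Conversely, assume (\ref{clt}). The limit is symmetric, so we may take $c_n>0$.
Suppose that $c_n\to c\in[0,\infty)$ along a subsequence. Characteristic
functions converge locally uniformly in (\ref{clt}), so
$|\E[e^{itS_n}]|\to e^{-c^2t^2/2}$ along that subsequence. For small $t\ne0$ we
have $\phi(t)^n\to0$ by Lemma \ref{small}, and Lemma \ref{key} gives
\[ e^{-c^2t^2/2}\le2\Psi\delta(t). \]
As $t\to0$ the left side tends to $1$ and the right side to $0$, a
contradiction. Hence $c_n\to\infty$. By Proposition \ref{transfer}, (\ref{clt})
holds with $S_n^*$ in place of $S_n$, and by Proposition \ref{iid} the function
$L$ varies slowly.
\end{proofof}

\noindent{\bf Acknowledgement.}
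The quantity $(\E|e^{itX}-1|)^2$ already governs the main error term in
Heinrich's estimate, in the form quoted in \cite{Sz09}. Telescoping a second
time to produce covariances is familiar from the Lindeberg method for dependent
variables (cf.\ \cite{Ri95}).

\begin{thebibliography}{99}

\bibitem{Br88} R.~C. Bradley, A central limit theorem for stationary
$\rho$-mixing sequences with infinite variance, {\em Ann. Probab.} {\bf 16}
(1988), 313--332.

\bibitem{Fe71} W. Feller, {\em An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed., Wiley, New York, 1971.

\bibitem{Go10} S. Gou\"ezel, Characterization of weak convergence of Birkhoff
sums for Gibbs--Markov maps, {\em Israel J. Math.} {\bf 180} (2010), 1--41;
arXiv:0809.0656.

\bibitem{He87} L. Heinrich, Rates of convergence in stable limit theorems for
sums of exponentially $\psi$-mixing random variables with an application to
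metric theory of continued fractions, {\em Math. Nachr.} {\bf 131} (1987),
149--165.

\bibitem{IL71} I.~A. Ibragimov and Yu.~V. Linnik, {\em Independent and
Stationary Sequences of Random Variables}, Wolters-Noordhoff, Groningen, 1971.

\bibitem{IK02} M. Iosifescu and C. Kraaikamp, {\em Metrical Theory of Continued
Fractions}, Kluwer, Dordrecht, 2002.

\bibitem{KS16} M. Kesseb\"ohmer and T. Schindler, Limit theorems for counting
large continued fraction digits, arXiv:1604.06612.

\bibitem{Ri95} E. Rio, About the Lindeberg method for strongly mixing sequences,
{\em ESAIM Probab. Statist.} {\bf 1} (1995/97), 35--61.

\bibitem{Sa89} J.~D. Samur, On some limit theorems for continued fractions,
{\em Trans. Amer. Math. Soc.} {\bf 316} (1989), 53--79.

\bibitem{Sz09} Z.~S. Szewczak, On limit theorems for continued fractions,
{\em J. Theoret. Probab.} {\bf 22} (2009), 239--255; arXiv:0712.3681.

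\end{thebibliography}
\end{document}
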